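# Convergence and complexity of fully pseudospectral time evolution for nonlinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully pseudospectral scheme of Hennig and Ansorg solves time-dependent PDEs by Chebyshev collocation in space and time simultaneously. Hennig (2012) observed exponential convergence for oscillating stars and Gowdy spacetimes, at a cost of $O(n^6)$ operations for resolution $n$. Here we prove exponential convergence for a class of nonlinear wave systems with analytic solutions, in any number $d$ of space dimensions and for regular or singular initial surfaces. Under an explicit condition on the ratio of the resolutions, the error is within a factor $e^{C\sqrt n}$ of the best polynomial approximation. We also show that the discrete solution can be computed to the level of this error bound in $O(n^{d+1}\log^2 n)$ arithmetic operations. For $S^3$ Gowdy spacetimes, the results hold for all analytic horizon data and every $t_{\max}<\pi$, with one time domain and equal resolutions in space and time.

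*Keywords*: spectral methods; nonlinear PDEs; stability; stellar oscillations; general relativity

## I. Introduction

Spectral expansions approximate analytic functions with exponentially small errors. For an evolution problem, this accuracy is retained only if time is discretized spectrally as well. Hennig and Ansorg [1] proposed such a fully pseudospectral scheme for hyperbolic equations. Hennig [2] applied it to radial pulsations of Newtonian stars and to Gowdy cosmologies, and found exponential convergence in both cases.

Two questions remained open. First, the convergence was observed but not proved. It does not follow from the smoothness of the solution, since aliasing can destabilize collocation methods [3]. Second, the LU decompositions in [2] cost $O(n^6)$ operations in $1+1$ dimensions. Panosso Macedo and Ansorg [4] replaced them by a preconditioned iteration and reached $2+1$ dimensions, and this solver was accelerated in [5]. The evidence for its efficiency is experimental.

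The closest rigorous work on space-time Chebyshev collocation is that of Lui and Nataj [6, 7], whose analysis concerns linear model equations. Ferrari, Perugia and Schwab [8] prove root-exponential convergence of a Galerkin method for linear wave equations with time-independent coefficients and Gevrey data. Corallo, Lehner and Wieners [9] prove algebraic convergence of a space-time discontinuous Galerkin method for small solutions in nonlinear acoustics. We are not aware of a convergence proof or a complexity bound for the scheme of [1, 2] applied to nonlinear wave equations.

In this paper, we give both, for a class of equations that contains second-order formulations of the two physical problems of [2]. Several of our tools are classical. Exponentially weighted Fourier norms are familiar from Foias and Temam [10]. The passage from linear stability to nonlinear convergence follows Strang [11]. Frequency splitting and nested iteration come from multigrid methods [12], and the fast power series arithmetic is taken from [13–15]. The main new step is Lemma 2, which controls the highest time modes by the lower ones and thereby makes the aliasing error in time exponentially small.

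The method and the results are stated in Sec. II. Convergence is proved in Sec. III, and the fast solver is constructed in Sec. IV. Stars and cosmological models are treated in Secs. V and VI, and Sec. VII discusses the scope of the results.

## II. Description of the numerical method

### A. The equations

On $\mathcal D=[-1,1]^d\times[0,1]$ we consider systems for $u(x,\tau)\in\mathbb R^m$ of the form

$$\mathcal F[u]:=Zu-F(x,\tau,u,u_\tau,u_{x_i},u_{x_ix_i})=0,\qquad Z:=\tau^\nu\partial_\tau^2+B\partial_\tau. \tag{1}$$

There are two cases.

- *Regular case:* $\nu=0$ and $B=0$. The data are $u=g_0$ and $u_\tau=g_1$ at $\tau=0$.
- *Singular case:* $\nu=1$, $B$ is a constant diagonal matrix with entries $\ge1$, and $F$ is independent of $u_\tau$ at $\tau=0$. Only $u=g_0$ is prescribed, and terms containing $g_1$ or $G_1$ below are omitted.

We make two assumptions.

**(A1)** The solution $u$ is real-analytic near $\mathcal D$, and $F$ is real-analytic near the arguments taken by $u$.

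**(A2)** Along $u$ we have $\partial F/\partial u_{x_ix_i}=(1-x_i^2)\,a_i(x,\tau)$, with analytic matrices $a_i$ that are symmetric and positive definite on $\mathcal D$.

The factor $1-x_i^2$ arises at symmetry axes and stellar surfaces, where no boundary conditions are imposed. The linearization of (1) at $u$ is

$$\mathcal LV=ZV+\tau^\nu cV_\tau+AV,\qquad A=\sum_i\big[-(1-x_i^2)a_i\partial_{x_i}^2+b_i\partial_{x_i}\big]+\hat c. \tag{2}$$

The analytic matrices $b_i$, $c$, $\hat c$ are arbitrary. No smallness or sign conditions are required of them.

### B. The scheme

As in [1, 2], the initial conditions are built into the *trial functions*

$$U=G_0+\tau G_1+\tau^2\tilde U\quad(\nu=0),\qquad U=G_0+\tau\tilde U\quad(\nu=1).$$

Here $\tilde U$ is a polynomial of degree $\le M$ in each $x_i$ and $\le N$ in $\tau$. The polynomials $G_0,G_1$ have degree $\le M$ in each $x_i$ and approximate the data. Normally they are the interpolants. Let $\mathcal V$ be the space of trial functions with $G_0=G_1=0$.

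Let $r(U)$ be the vector of values of $\mathcal F[U]$ on the full Gauss-Lobatto grid

$$x_i=\cos\frac{\pi j}{M},\qquad \tau=\sin^2\frac{\pi k}{2N},\qquad 0\le j\le M,\quad 0\le k\le N.$$

The scheme is the square system $r(U)=0$.

Put $p(\tau)=\tau^{1-\nu}(1-\tau)$. We fix numbers $\kappa,\kappa'$ and require

$$\kappa_*<\kappa\le \frac NM\le\kappa',\qquad \kappa_*^2:=\sum_i\max_{\mathcal D}\,p\,\|a_i\|. \tag{3}$$

This is a Nyquist condition: the time grid must resolve the fastest wave that the spatial grid carries.

We write $n=M$. Constants $C$ may depend on the problem and on $\kappa,\kappa'$, but not on $n$. Throughout, $n$ is assumed to be sufficiently large.

### C. Results

Let $E=\min\|U-u\|_{C^2(\mathcal D)}$, the minimum being taken over all trial functions.

**Theorem 1.** *Assume (A1), (A2) and (3). There is a constant $C$ such that the following holds with $\Gamma=e^{C\sqrt n}$.*

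*(a) Every $V\in\mathcal V$ satisfies $\|V\|_{C^2}\le\Gamma\max_{\rm grid}|\mathcal LV|$.*

*(b) If $E\le\Gamma^{-4}$, the scheme has exactly one solution $U$ in the ball $\|U-u\|_{C^2}\le\Gamma^{-2}$, and*

$$\|U-u\|_{C^2}\le\Gamma^2E.$$

*The Newton-Raphson method converges quadratically to $U$ from every trial function in this ball.*

**Corollary 1.** *Let $G_0,G_1$ interpolate the data. If $u$ is bounded and holomorphic in the product of the Bernstein ellipses with parameters $\rho_x$ (for each $x_i$) and $\rho_\tau$, then*

$$\|U-u\|_{C^2}\le e^{C\sqrt n}\big(\rho_x^{-M}+\rho_\tau^{-N}\big).$$

*The same holds for a fixed number of consecutive time domains, each satisfying the hypotheses, if each takes its data from the numerical solution in the preceding one.*

Thus the geometric rate of the scheme is that of best approximation. Analyticity of $u$ cannot be dropped, because by Bernstein's theorem only analytic functions admit exponentially convergent polynomial approximations.

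For the complexity result we count operations in exact arithmetic. We assume that $F$ is a fixed expression, formed from its arguments and from given functions of $x$ by arithmetic operations and exponentials, with denominators that do not vanish along $u$.

**Theorem 2.** *In the setting of Theorem 1, let $N=\lceil\kappa M\rceil$, let $G_0,G_1$ interpolate the data, and let $\beta>0$ be such that $E\le Ce^{-\beta n}$ for all $n$. Suppose that the discrete solution is known at one fixed, sufficiently high resolution. Then one can compute trial functions $U^0,U^1,\dots$, each in $O(n^{d+1}\log^2n)$ operations, with*

$$\|U^j-U\|_{C^2}\le\lambda^j\,e^{-\beta n+C\sqrt n},$$

*where $\lambda<1$ is independent of $n$.*

Hence $U^0$ already satisfies an error bound of the same form as $U$. There are of order $n^{d+1}$ unknowns, so the cost is optimal up to the logarithms. For $d=1$ it is $O(n^2\log^2n)$.

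## III. Stability and convergence

### A. Weighted norms

For a function $v$ on $[-1,1]$ with values in a Hilbert space, write $v(\cos\theta)=\sum_{j\in\mathbb Z}\hat v_je^{ij\theta}$. Its values on the Lobatto grid of degree $L$ determine the discrete coefficients $\tilde v_j=\sum_l\hat v_{j+2Ll}$, $j\in\mathbb Z_{2L}$. On $\mathbb Z_{2L}$, let $|j|$ denote the distance from $0$. Define

$$\|v\|_\eta^2=\sum_{j\in\mathbb Z}e^{2\eta|j|}\|\hat v_j\|^2,\qquad |v|_\eta^2=\sum_{j\in\mathbb Z_{2L}}e^{2\eta|j|}\|\tilde v_j\|^2.$$

Let $I_L$ be the interpolation operator and $D$ the Fourier multiplier $|j|$. Then $D^2=-(1-x^2)\partial_x^2+x\partial_x$. We need three facts, valid for $1/L\le\eta\le\eta_1$ with a small fixed $\eta_1$.

**(W1)** We have $|v|_\eta\le2\|v\|_\eta$ and $\sup\|v-I_Lv\|\le C\eta^{-1/2}e^{-\eta L}\|v\|_\eta$. If $\deg v\le L$, then $\|v\|_\eta\le|v|_\eta$.

The first two bounds follow from the Cauchy-Schwarz inequality, applied to the sum defining $\tilde v_j$ and to $2\sum_{|j|>L}\|\hat v_j\|$. For the last, note that $\tilde v_j=\hat v_j$ for $|j|<L$ and $\tilde v_L=2\hat v_L$.

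**(W2)** We have $\|v'\|_\eta\le\eta^{-1}\|Dv\|_\eta$.

Indeed, the $j$th coefficient of $v'$ is $2\sum_{l>0\text{ odd}}(|j|+l)\hat v_{|j|+l}$. Apply Young's inequality and use $2\sum_{l>0\text{ odd}}e^{-\eta l}=1/\sinh\eta$.

**(W3)** Let $\Phi$ be an operator-valued function, holomorphic and bounded by $\Phi_{\max}$ in a fixed ellipse. Then $\|\Phi v\|_\eta\le C\Phi_{\max}\|v\|_\eta$. On grid functions, set $\Phi^\circ=e^{-\eta D}\Phi\, e^{\eta D}$. With respect to $|\cdot|_\eta$,

$$\|\Phi^\circ\|\le\max_{[-1,1]}\|\Phi\|,\qquad \|\Phi-\Phi^\circ\|\le C\eta\,\Phi_{\max},\qquad\|[D,\Phi^\circ]\|\le C\Phi_{\max}.$$

If the values of $\Phi$ are self-adjoint and uniformly positive, then so is $\Phi^\circ$.

To see this, note that $e^{\eta D}$ is an isometry from $|\cdot|_\eta$ to $|\cdot|_0$. Hence $\Phi^\circ$ is unitarily equivalent to pointwise multiplication by $\Phi$ on the grid. Multiplication acts on coefficients as convolution with the exponentially decaying sequence $\hat\Phi_l$, and $\big||j|-|j-l|\big|\le|l|$ holds on both $\mathbb Z$ and $\mathbb Z_{2L}$. The norms of $\Phi-\Phi^\circ$ and $[D,\Phi^\circ]$ are therefore at most $\sum\|\hat\Phi_l\|(e^{\eta|l|}-1)$ and $\sum|l|\,\|\hat\Phi_l\|$. Similarly, $\|\Phi v\|_\eta\le\sum\|\hat\Phi_l\|e^{\eta|l|}\,\|v\|_\eta$.

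In several variables we use $|j|=\sum|j_i|$ in the weight and write $D_i$ for the multiplier $|j_i|$. Facts (W2) and (W3) carry over with the same proofs.

### B. The spatial discretization

Let $H$ be the space of $\mathbb C^m$-valued polynomials of degree $\le M$ in each $x_i$, with the norm $|\cdot|_\varepsilon$ for $\varepsilon=n^{-1/2}$. From now on this norm is denoted by $\|\cdot\|$. It is equivalent to the maximum norm up to factors $e^{C\sqrt n}$.

Products in $x$ are evaluated on the grid. Then $A(\tau)$ and $c(\tau)$ are operators on $H$, and $\mathcal L$ is an ordinary differential operator for $H$-valued functions. We have

$$A=\sum_i\big[a_iD_i^2+(b_i-x_ia_i)\partial_{x_i}\big]+\hat c.$$

Now $\|D_i\|\le n$, and (W1), (W2) give $\|\partial_{x_i}v\|\le C\sqrt n\,\|D_iv\|$. Also,

$$a_iD_i^2=D_ia_i^\circ D_i+[a_i^\circ,D_i]D_i+(a_i-a_i^\circ)D_i^2.$$

By (W3), it follows that

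$$A=\sum_iD_ia_i^\circ D_i+A_1,\qquad\|A_1v\|\le C\sqrt n\,\Big(\|v\|+\sum_i\|D_iv\|\Big). \tag{4}$$

In particular,

$$\max_{[0,1]}\|pA\|\le\kappa_*^2M^2+Cn^{3/2}. \tag{5}$$

For $\tau$ in a fixed complex ellipse around $[0,1]$, we also have $\|A\|\le Cn^2$ and $\|c\|\le C$.

**Lemma 1.** *Every smooth $V:[0,1]\to H$ with vanishing initial data satisfies*

$$\sup\big(\|V\|+\|\tau^\nu V_\tau\|+\|ZV\|\big)\le e^{C\sqrt n}\sup\|\mathcal LV\|.$$

*Proof.* Put $t=\tau$ if $\nu=0$, and $t=2\sqrt\tau$ if $\nu=1$. Then $V=V_t=0$ at $t=0$, and

$$\mathcal LV=V_{tt}+\nu\,\frac{2B-1}{t}V_t+(t/2)^\nu cV_t+AV. \tag{6}$$

Consider the energy

$$\Theta=\|V_t\|^2+\sum_i\langle a_i^\circ D_iV,D_iV\rangle+\|V\|^2.$$

The operators $a_i^\circ$ are self-adjoint and uniformly positive, and their time derivatives are bounded. The singular term in (6) makes a nonpositive contribution to $\Theta_t$. Hence (4) gives

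$$\Theta_t\le C\sqrt n\,\Theta+2\|\mathcal LV\|\,\Theta^{1/2}.$$

Gronwall's inequality bounds $V$ and $V_t$, and (2) then bounds $ZV$. ∎

The weight $\varepsilon=n^{-1/2}$ balances two losses: $1/\varepsilon$ from the first-order terms, and $\varepsilon n$ from the variable principal part.

### C. The highest time modes

We now apply the norms of Sec. III A to $H$-valued functions of $\tau$, using the variable $1-2\tau$ and $L=N$.

**Lemma 2.** *There are constants $\delta,\eta_0>0$ and $\lambda_0<1$ with the following property. For $n^{-1/2}\le\eta\le\eta_0$ and $V\in\mathcal V$, set*

$$z=ZV,\qquad \ell=N^2e^{\eta(1-\delta)N}\|V\|_0.$$

*Then*

$$N^2\|V\|_\eta\le C(|z|_\eta+\ell), \tag{7}$$

$$|\mathcal LV-z|_\eta\le\lambda_0|z|_\eta+C\ell. \tag{8}$$

*Proof.* Let $\delta\le1/6$. The constants in this proof do not depend on $\delta$ or $\eta$. Note that $\deg z\le N$ and $\deg V\le N+2$.

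In the time variable, $D^2=-\tau(1-\tau)\partial_\tau^2-(\tfrac12-\tau)\partial_\tau$. Therefore

$$R:=N^2V+pz=(N^2-D^2)V+\big(pB-\tfrac12+\tau\big)V_\tau.$$

The modes $|k|\le(1-\delta)N$ contribute at most $\ell$ to $\|(N^2-D^2)V\|_\eta$. For the remaining modes, $|N^2-k^2|\le2\delta N^2$. By (W2),

$$\|V_\tau\|_\eta\le CN\eta^{-1}\|V\|_\eta\le Cn^{-1/2}N^2\|V\|_\eta. \tag{9}$$

For large $n$ we obtain $\|R\|_\eta\le3\delta N^2\|V\|_\eta+\ell$. Since $N^2V=R-pz$, this gives $N^2\|V\|_\eta\le2\|pz\|_\eta+2\ell$, which implies (7). It also follows that

$$\|R\|_\eta\le C\delta|z|_\eta+C\ell.$$

Next, write

$$\mathcal LV-z=-N^{-2}pAz+N^{-2}AR+\tau^\nu cV_\tau.$$

By (W3) and (5), the first term has $|\cdot|_\eta$-norm at most

$$\big(\kappa_*^2/\kappa^2+Cn^{-1/2}+C\eta\big)|z|_\eta.$$

The second term is bounded by $C\|R\|_\eta$. By (7) and (9), the third is bounded by $Cn^{-1/2}(|z|_\eta+\ell)$. Altogether,

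$$|\mathcal LV-z|_\eta\le\big[\kappa_*^2/\kappa^2+C(\delta+\eta+n^{-1/2})\big]|z|_\eta+C\ell.$$

Since $\kappa>\kappa_*$, choosing $\delta$ and $\eta_0$ small proves (8). ∎

### D. Proofs of Theorem 1 and Corollary 1

*Part (a).* Let $V\in\mathcal V$ and $g=I_N\mathcal LV$, and take $\eta=\eta_0$. By (8),

$$(1-\lambda_0)|z|_{\eta_0}\le|g|_{\eta_0}+C\ell.$$

Together with (W2), (W3) and (7), this yields

$$\|\mathcal LV\|_{\eta_0}\le CN^2\|V\|_{\eta_0}\le C(|g|_{\eta_0}+\ell).$$

By (W1), the aliasing error therefore satisfies

$$\sup\|\mathcal LV-g\|\le Ce^{-\eta_0N}|g|_{\eta_0}+CN^2e^{-\eta_0\delta N}\|V\|_0. \tag{10}$$

We have $e^{-\eta_0N}|g|_{\eta_0}\le|g|_0$ and $\sup\|g\|\le C\sqrt N\,|g|_0$. Lemma 1 now gives

$$\sup\|V\|\le e^{C\sqrt n}\big(|g|_0+e^{-\eta_0\delta N}\sup\|V\|\big).$$

For large $n$ the last term can be absorbed on the left. Passing to maximum norms and applying Markov's inequality for polynomials costs a further factor $e^{C\sqrt n}$. This proves (a).

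*Part (b).* Let $\mathcal L_h$ be the map sending $V\in\mathcal V$ to the grid values of $\mathcal LV$. By (a), it is invertible with $\|\mathcal L_h^{-1}\|\le\Gamma$. For trial functions $U_1,U_2$ within a small $C^2$-distance $\varrho$ of $u$, Taylor's theorem gives

$$\max|r(U_1)-r(U_2)-\mathcal L_h(U_1-U_2)|\le C\varrho\,\|U_1-U_2\|_{C^2}. \tag{11}$$

Hence $U\mapsto U-\mathcal L_h^{-1}r(U)$ contracts by a factor $1/2$ on the ball of radius $\varrho=\Gamma^{-2}$.

A best trial function $U^*$ satisfies $\max|r(U^*)|\le CE$, so this map moves it by at most $C\Gamma E$. For $E\le\Gamma^{-4}$, the ball is therefore mapped into itself. The unique fixed point satisfies

$$\|U-u\|_{C^2}\le(2C\Gamma+1)E\le\Gamma^2E.$$

On the ball of radius $3\Gamma^{-2}$, the Jacobian of $r$ is uniformly Lipschitz and its inverse is bounded by $2\Gamma$. The Newton errors thus obey $e_{j+1}\le C\Gamma e_j^2$ with $e_0\le2\Gamma^{-2}$, which proves the last assertion. ∎

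*Corollary 1.* If $P$ is a polynomial of degree $(M,N)$, then

$$P+\big(G_0-P|_{\tau=0}\big)+\tau\big(G_1-P_\tau|_{\tau=0}\big)$$

is a trial function, where the last term is omitted for $\nu=1$. Markov's inequality gives

$$E\le n^C\big(\|u-P\|_{C^2}+\max|G_0-g_0|+\max|G_1-g_1|\big).$$

Taking for $P$ the truncated Chebyshev series of $u$ proves the first claim. The same inequality passes the error bound from one time domain to the next. ∎

## IV. Fast solution of the algebraic system

The operator $Z$ maps $\mathcal V$ bijectively onto the $H$-valued polynomials of degree $\le N$. Its inverse sends $\tau^k$ to $\tau^{k+2}/[(k+1)(k+2)]$ for $\nu=0$, and to $[(k+1)(k+B)]^{-1}\tau^{k+1}$ for $\nu=1$. The inverse is bounded in the maximum norm: for $\nu=0$ it is a double integral, and for $\nu=1$ we have $V_\tau(\tau)=\int_0^1s^{B-1}z(s\tau)\,ds$.

Conversions between grid values, Chebyshev coefficients and monomial coefficients cost $O(n\log^2n)$ operations per grid line [15]. Thus $Z^{-1}$ and $r$ can be evaluated in $O(n^{d+1}\log^2n)$ operations.

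### A. A linear solver

Let $w$ be a trial function with $\|w-u\|_{C^2}\le e^{-\beta n/2}$, and let $\mathcal L_w$ be the spatially discretized linearization at $w$.

Apply Bernstein's inequality for the growth of polynomials on ellipses to the difference between $w$ and the truncated Chebyshev series of $u$. It shows that $w-u$ and its derivatives up to second order remain exponentially small for $\tau$ in a sufficiently thin fixed ellipse $\Omega$. So the coefficients of $\mathcal L_w$ are holomorphic in $\Omega$ and exponentially close to those of $\mathcal L$. In particular, Lemma 1 also holds for $\mathcal L_w$.

Given $h$, let $V$ solve $\mathcal L_wV=h$ on $[0,1]$ with vanishing data, and define

$$\mathcal T_wh=Z^{-1}I_NZV\in\mathcal V.$$

**Lemma 3.** *Let $h$ be either $-\mathcal F[w]$ or a polynomial of degree $\le N$ with $|h|_0\le1$. Then $\mathcal T_wh$ can be computed with $C^2$-error at most $e^{-\beta n}$ in $O(n^{d+1}\log^2n)$ operations.*

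*Proof.* Choose points $0=\zeta_0<\dots<\zeta_J=1$, independent of $n$, such that the closed disc of radius $2(\zeta_{l+1}-\zeta_l)$ about $\zeta_l$ lies in $\Omega$ and, for $l\ge1$, excludes $0$. On each interval we replace $V$ by its Taylor polynomial of order $n_T$ about $\zeta_l$, taking the data from the preceding interval.

Write $V_k$ for the Taylor coefficients and $[\,\cdot\,]_k$ for the $k$th coefficient of a series. For $\nu=1$ and $l=0$, the recursion is

$$(k+1)(k+B)V_{k+1}=[\,h-\tau cV_\tau-AV\,]_k,$$

with the coefficients of $\mathcal L_w$. This is the convergent Frobenius series at a regular singular point. In all other cases, the equation determines $V_{k+2}$ from the earlier coefficients.

In each disc, $\|A\|\le Cn^2$, $\|c\|\le C$ and $\|h\|\le e^{Cn}$. Estimate the energy $\|V'\|^2+n^2\|V\|^2$ along radii, where the prime denotes the radial derivative. This bounds the solution by $e^{Cn}$ times the data and the source. For $\nu=1$ and $l=0$ we use radii in the variable $t$ of (6), along which the singular term is again dissipative.

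By Cauchy's estimate, each truncation causes an error of at most $n_T^2\,2^{-n_T}e^{Cn}$ in $V$, $V_\tau$ and $V_{\tau\tau}$. Each later step amplifies it by at most $e^{Cn}$. Since $J$ is fixed, an order $n_T=O(n)$ gives the stated accuracy.

It remains to count operations.

- The series of $h$ and of the coefficients of $\mathcal L_w$ cost $O(n\log^2n)$ per spatial node [13, 15].
- The spatial derivatives of each new $V_k$ cost $O(n^d\log n)$ by fast cosine transforms.
- At each node, the recursion requires a fixed number of products of series whose coefficients become available one at a time. Relaxed multiplication [14] delivers the $k$th coefficient of a product as soon as the factors are known to order $k$, at a total cost of $O(n_T\log^2n_T)$.
- Evaluating $ZV$ on the time grid costs $O(n\log^2n)$ per node [15].

The sum is $O(n^{d+1}\log^2n)$. ∎

### B. Proof of Theorem 2

*The initial guess.* For $w$ as above, let $w^+=w+\mathcal T_w(-\mathcal F[w])$, and let $V$ be the solution of $\mathcal L_wV=-\mathcal F[w]$. With a best trial function $U^*$, the function $Y=w+V-U^*$ has vanishing data and satisfies

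$$\mathcal L_wY=-\mathcal F[U^*]+O\big(\|w-U^*\|_{C^2}^2\big)$$

at all spatial nodes and all $\tau\in[0,1]$. Since $Z^{-1}I_NZ$ is the identity on $\mathcal V$, we have $w^+-U^*=Z^{-1}I_NZY$. Lemma 1 gives

$$\|w^+-u\|_{C^2}\le e^{C\sqrt n}\big(E+\|w-u\|_{C^2}^2\big). \tag{12}$$

Start at the given fixed resolution, and increase the resolution geometrically by factors of at most $3/2$. Suppose that the error at resolution $n$ is at most $e^{-\beta n+C_1\sqrt n}$, where $C_1$ is a large constant. By Theorem 1, this holds at the start.

At the next resolution $n'$, replace $G_0,G_1$ by the new interpolants. This changes the function by at most $n^Ce^{-\beta n}$. The resulting $w$ satisfies $\|w-u\|_{C^2}\le e^{-\beta n'/2}$, provided the starting resolution is high enough. By (12) and Lemma 3, the computed $w^+$ has error at most $e^{-\beta n'+C_1\sqrt{n'}}$, since the constant in (12) does not depend on $C_1$.

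The costs form a geometric series. We thus obtain $U^0$ in $O(n^{d+1}\log^2n)$ operations.

*The preconditioner.* Split a polynomial $g$ of degree $\le N$ as $g=g_{\rm lo}+g_{\rm hi}$, where $g_{\rm lo}$ contains the modes $|k|\le(1-\delta/2)N$. Define

$$\mathcal Sg=\mathcal T_{U^0}\,g_{\rm lo}+Z^{-1}g_{\rm hi},$$

with the first term computed by Lemma 3. We measure residuals in $|\cdot|_\eta$ with $\eta=n^{-1/2}$. Below, $\gamma$ denotes positive constants independent of $n$.

For the high part, apply (8) to $V=Z^{-1}g_{\rm hi}$. Here

$$\ell\le n^Ce^{\eta(1-\delta)N}|g_{\rm hi}|_0\le n^Ce^{-\eta\delta N/2}|g|_\eta,$$

and hence

$$|\mathcal LV-g_{\rm hi}|_\eta\le(\lambda_0+o(1))\,|g|_\eta.$$

For the low part, let $V_h=\mathcal L_h^{-1}g_{\rm lo}$. We have $|g_{\rm lo}|_{\eta_0}\le e^{\eta_0(1-\delta/2)N}|g|_0$. Therefore (10) and Theorem 1(a) give

$$\sup\|\mathcal LV_h-g_{\rm lo}\|\le e^{-\gamma n}|g|_0.$$

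The same bound holds with $\mathcal L_{U^0}$ in place of $\mathcal L$. By Lemma 1 and the identity $V_h=Z^{-1}I_NZV_h$, it follows that

$$\|\mathcal T_{U^0}\,g_{\rm lo}-V_h\|_{C^2}\le e^{-\gamma n}|g|_0.$$

For our choice of $\eta$, a change of norm costs only a factor $e^{C\sqrt n}$. Combining the two parts, we find

$$|g-\mathcal L_h\mathcal Sg|_\eta\le(\lambda_0+o(1))\,|g|_\eta,\qquad\|\mathcal Sg\|_{C^2}\le e^{C\sqrt n}|g|_\eta. \tag{13}$$

*The iteration.* Set $U^{j+1}=U^j-\mathcal S\,r(U^j)$, and fix $\lambda\in(\lambda_0,1)$. By (11) and (13),

$$|r(U^{j+1})|_\eta\le\lambda\,|r(U^j)|_\eta$$

as long as $U^j$ and $U^{j+1}$ lie within $e^{-\beta n/2}$ of $u$. They do so by induction, because the $j$th increment has norm at most $\lambda^je^{-\beta n+C\sqrt n}$. The limit solves the scheme, and equals $U$ by Theorem 1(b). Summing the increments gives the claimed bound. ∎

## V. Newtonian stellar oscillations

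### A. The physical model

Consider the star of [2], with pressure $K\rho^2$, equilibrium radius $r_0$ and equilibrium density $\rho_{\rm c}S(\sigma)$, where $S=\operatorname{sinc}(\pi\sqrt\sigma)$. It is set in motion by an initial radial velocity $r\,w_0$.

We use Lagrangian variables, as is usual in the analysis of this problem [16]. The shell initially at radius $\xi=r_0\sqrt\sigma$ is located at $r=\xi\chi(\sigma,t)$. Put

$$\Lambda=r_\xi=\chi+2\sigma\chi_\sigma.$$

Mass conservation gives $\rho=\rho_{\rm c}S/(\chi^2\Lambda)$. The pressure acceleration is $-2K\rho_\xi/\Lambda$. The mass inside a shell is constant, so the equilibrium condition shows that the gravitational acceleration is $2K\rho_{\rm c}S_\xi/\chi^2$. With $c_0^2=2K\rho_{\rm c}$, the Euler equation becomes

$$\chi_{tt}=\frac{2c_0^2}{r_0^2}\left[\frac{S_\sigma}{\chi^2}-\frac1\Lambda\Big(\frac{S}{\chi^2\Lambda}\Big)_\sigma\right],\qquad\chi|_{t=0}=1,\quad\chi_t|_{t=0}=w_0. \tag{14}$$

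The free surface is $R(t)=r_0\chi(1,t)$.

### B. Convergence

Use $x=1-2\sigma$ and a time domain of length $\Delta t$. Since $\sigma(1-\sigma)\partial_\sigma^2=(1-x^2)\partial_x^2$, equation (14) has the form (1) with $\nu=0$ and

$$a=\frac{4c_0^2\Delta t^2}{r_0^2}\,\frac{S}{1-\sigma}\,\frac1{\chi^2\Lambda^3}.$$

The function $S/(1-\sigma)=\prod_{k\ge2}(1-\sigma/k^2)$ is entire and takes values in $[\frac12,1]$ on $[0,1]$. Thus (A2) holds whenever $\chi,\Lambda>0$. Using $p\le1/4$ in (3), we obtain the following.

**Corollary 2.** *Let $\chi$ be an analytic solution of (14) on $[0,1]\times[0,t_{\max}]$ with $\chi,\Lambda>0$. Divide $[0,t_{\max}]$ into domains of length $\Delta t$, and suppose that*

$$\kappa'\ge\frac NM\ge\kappa>\frac{c_0\Delta t}{r_0}\,\max\,(\chi^2\Lambda^3)^{-1/2}.$$

*Then the scheme converges exponentially to $\chi$, and hence to the density, the velocity and the surface radius.*

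There is no restriction on the amplitude or on the number of oscillations. For analytic $w_0$, the Cauchy-Kovalevskaya theorem provides such a solution at least for a short time.

For small amplitudes and $N=M$, the condition reduces to $\Delta t<r_0/c_0$. With the parameters of [2] this is about $0.077\,$ms, which is comparable to the domain lengths used there.

## VI. Cosmological models

### A. The physical model

The $S^3$ Gowdy spacetimes of [2] have the metric [17, 18]

$$e^{\mu}(-dt^2+d\theta^2)+R_0\big[e^\psi\sin^2\!t\,(d\rho_1+Q\,d\rho_2)^2+e^{-\psi}\sin^2\!\theta\,d\rho_2^2\big],$$

with a Cauchy horizon at $t=0$. Let $x=\cos\theta$ and $Q=x+(1-x^2)q$.

The vacuum equations for the metric $\mathsf g$ of the Killing orbits are $(\alpha\,\mathsf g^{-1}\mathsf g_t)_t=(\alpha\,\mathsf g^{-1}\mathsf g_\theta)_\theta$, with $\alpha=\sin t\sin\theta$. In terms of $\psi$ and $q$ they read

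$$\begin{aligned}
\psi_{tt}+\cot t\,\psi_t&=(1-x^2)\psi_{xx}-2x\psi_x+2-e^{2\psi}\sin^2\!t\,\big[Q_x^2-(1-x^2)q_t^2\big],\\
q_{tt}+3\cot t\,q_t&=(1-x^2)q_{xx}-4xq_x-2q+2\psi_xQ_x-2\psi_tq_t.
\end{aligned} \tag{15}$$

This system is equivalent to the Ernst equation solved in [2]. With $y=\cos t$, the definitions in [18] give the Ernst potential $\mathcal E=f+ib$ as

$$f=(1-y^2)Q^2e^\psi+(1-x^2)e^{-\psi},\qquad b_y=f\,(Qe^\psi)_x-Qe^\psi f_x. \tag{16}$$

The horizon data are functions $\psi_0(x)$, $q_0(x)$ with $\psi_0(1)=\psi_0(-1)$. They are related to the initial Ernst potential by $f=(1-x^2)e^{-\psi_0}$ and $b_x=-2Q$ at $t=0$. Both examples in [2] have analytic data. For instance, the singular example has $\psi_0=-\ln3$ and $q_0=3/2$.

### B. Numerical details

We take the time coordinate of [2], namely $y=1-2s^2\tau$ with $s=\sin(t_{\max}/2)$. With $B=\operatorname{diag}(1,2)$, the operator on the left of (15) becomes

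$$s^{-2}\big[\tau(1-s^2\tau)\partial_\tau^2+B(1-2s^2\tau)\partial_\tau\big].$$

Every product of two $t$-derivatives acquires a factor $\tau$. After multiplication by $s^2/(1-s^2\tau)$, the system therefore has the form (1) with $\nu=1$ and

$$a=\frac{s^2}{1-s^2\tau},\qquad\kappa_*=\max_{[0,1]}\sqrt{(1-\tau)\,a}=\sin\frac{t_{\max}}2<1.$$

The threshold does not depend on the data. Moreover, this formulation needs no special conditions at the corners $t=0$, $\theta=0,\pi$.

### C. Convergence

**Corollary 3.** *Let $\psi_0,q_0$ be analytic on $[-1,1]$ with $\psi_0(1)=\psi_0(-1)$, and let $0<t_{\max}<\pi$. For $\kappa>\sin(t_{\max}/2)$, and in particular for $N=M$, Theorems 1 and 2 apply to (15) on a single time domain. The functions $\psi$, $q$ and the Ernst potential (16) are obtained with exponentially small uniform errors.*

*Proof.* It remains to verify (A1).

Near $t=0$, the system for $V=(\psi,q)$ has the form

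$$V_{tt}+t^{-1}(2B-1)V_t=\Psi(x,t,V,V_t,V_x,V_{xx})$$

with analytic $\Psi$. The Taylor coefficients in $t$ satisfy $V_1=0$ and $(k+2)(k+2B)V_{k+2}=[\Psi]_k$. The divisors are at least $(k+2)(k+1)$, so the Cauchy-Kovalevskaya majorant for $V_{tt}=\Psi$ also dominates this series. The series therefore converges near $[-1,1]\times\{0\}$. By the symmetry $t\to-t$ it is even in $t$, and hence analytic in $y$. (Analytic local solutions of this type go back to Moncrief [19].)

Beyer and Hennig [17] proved that smooth data with $\psi_0(1)=\psi_0(-1)$ determine a unique smooth solution near the horizon. By Chruściel's theorem [20], it extends smoothly to $0<t<\pi$; see the summary in [18]. By uniqueness, it agrees with the analytic solution near $t=0$.

Now consider the norm $R_0e^\psi\sin^2t$ and the twist potential $\omega$ of the Killing field $\partial_{\rho_1}$, where

$$\omega_t=R_0e^{2\psi}\sin^3\!t\;Q_x,\qquad\omega_x=R_0e^{2\psi}\sin^3\!t\;q_t.$$

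This pair is a smooth solution of an analytic semilinear wave system on $(0,\pi)\times S^2$ [17], and its Cauchy data at a small positive time are analytic. By the theorem of Alinhac and Métivier [21], a smooth solution of an analytic hyperbolic system with analytic Cauchy data is analytic in the domain of determinacy. Thus $\psi$ and $\omega$ are analytic on $(0,\pi)\times S^2$. Being axisymmetric, they are analytic functions of $(x,t)$. The same then holds for $q_t$ and for $q$, which proves (A1).

Finally, (16) expresses $\mathcal E$ through $\psi$, $q$, their first derivatives and one integration in $y$. The $C^2$ error bound therefore carries over to a uniform bound for $\mathcal E$. ∎

The corollary includes the data that form a curvature singularity at $t=\pi$.

The Ernst equation itself is also covered if the evolution starts at a time $t_0>0$, since $f>0$ for $0<t<\pi$. Taking $\tau$ linear in $y\in[y_1,y_0]$, we find the regular case with

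$$pa=\frac{(y_0-y)(y-y_1)}{1-y^2}<1.$$

Again $N=M$ is sufficient.

## VII. Discussion

We have shown that the fully pseudospectral scheme is stable up to a subexponential factor and converges at the geometric rate of best approximation, for nonlinear wave systems of the form (1). The observed exponential convergence thus becomes a theorem. For Gowdy spacetimes it holds for all analytic horizon data and on every compact time interval before $t=\pi$. In addition, the $O(n^{3d+3})$ cost of direct inversion is replaced by $O(n^{d+1}\log^2n)$ operations per step, with a contraction factor independent of the resolution.

The results have the following limitations.

- They concern the formulations (14) and (15). The grid and the treatment of initial data are those of [1, 2], but we do not analyse the first-order Eulerian fluid system of [2], nor the Ernst equation at its two degenerate corners.
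- For stars, analyticity of the solution over long times is a hypothesis.
- The estimates are asymptotic, and their constants depend on the solution and the time interval.
- The operation count refers to exact arithmetic. Rounding errors have not been studied, and no numerical experiments are reported.

It would be interesting to know whether condition (3) can be removed, and whether the factor $e^{C\sqrt n}$ can be reduced to a power of $n$. The loss $e^{C\sqrt n}$ comes from the spatial estimates of Sec. III B, whereas the time collocation contributes only polynomial factors.

## References

[1] J. Hennig and M. Ansorg, J. Hyperbolic Differ. Equ. **6**, 161 (2009); arXiv:0801.1455.

[2] J. Hennig, *Fully pseudospectral time evolution and its application to 1+1 dimensional physical problems*, arXiv:1204.4220 (2012).

[3] J. Goodman, T. Hou and E. Tadmor, Numer. Math. **67**, 93 (1994).

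[4] R. Panosso Macedo and M. Ansorg, J. Comput. Phys. **276**, 357 (2014); arXiv:1402.7343.

[5] J. Hennig and R. Panosso Macedo, *Fully pseudospectral solution of the conformally invariant wave equation on a Kerr background*, arXiv:2012.02240.

[6] S. H. Lui and S. Nataj, Electron. Trans. Numer. Anal. **52**, 295 (2020).

[7] S. H. Lui and S. Nataj, J. Comput. Phys. **424**, 109843 (2021).

[8] M. Ferrari, I. Perugia and C. Schwab, *Exponential convergence of hp timestepping in space-time discretization of wave equations*, arXiv:2612.20668.

[9] D. Corallo, P. Lehner and C. Wieners, *A space-time discontinuous Galerkin method for nonlinear acoustic wave propagation*, arXiv:2602.12788.

[10] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989).

[11] G. Strang, Numer. Math. **6**, 37 (1964).

[12] W. Hackbusch, *Multi-Grid Methods and Applications* (Springer, 1985).

[13] R. P. Brent and H. T. Kung, J. ACM **25**, 581 (1978).

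[14] J. van der Hoeven, J. Symbolic Comput. **34**, 479 (2002).

[15] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, 3rd ed. (Cambridge University Press, 2013).

[16] T. Makino, Osaka J. Math. **52**, 545 (2015).

[17] F. Beyer and J. Hennig, Class. Quantum Grav. **29**, 245017 (2012); arXiv:1106.2377.

[18] F. Beyer and J. Hennig, Class. Quantum Grav. **31**, 095010 (2014); arXiv:1401.0954.

[19] V. Moncrief, J. Geom. Phys. **1**, 107 (1984).

[20] P. T. Chruściel, Ann. Phys. **202**, 100 (1990).

[21] S. Alinhac and G. Métivier, Invent. Math. **75**, 189 (1984).
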